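\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\nn}{\nonumber}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Capacity Theorem for the Degraded
Broadcast Channel with Secrecy Outside a Bounded Range}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Zou, Liang, Lai, Poor and Shamai on
the strong secrecy capacity region of the $K$-receiver degraded broadcast
channel in which receiver $k$ must recover the first $k$ messages and must
learn nothing about messages $k+2,\ldots,K$. The proof rests on writing each
secrecy bound in two ways. The first form is exactly the hypothesis of the
classical privacy amplification lemma for one source. Hashing the auxiliary
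sequences therefore achieves the region directly, with no rate splitting,
rate sharing or Fourier-Motzkin elimination. The second form is a signed sum
of conditional entropies, each of which is single-letterized by adding or
removing conditioning. The converse therefore needs neither a recursive
construction nor Csisz\'ar's sum identity. The same proof determines the
secrecy capacity region for a bounded range of any width.
\end{abstract}

\section{Introduction}

A signal sent over a broadcast channel is heard by receivers of different
quality, and this difference can be used to keep messages secret. Wyner
\cite{Wyner} showed this for one legitimate receiver and one degraded
eavesdropper, and Csisz\'ar and K\"orner \cite{CK} treated general channels
with a common message. Later work considered a chain of degraded receivers.
In \cite{EU}, all messages are hidden from one external eavesdropper. In
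\cite{ZLLS}, each message is hidden from every receiver that is too weak to
be asked to decode it. Models of this kind are surveyed in \cite{survey}.

Zou, Liang, Lai, Poor and Shamai \cite{ZLLPS} studied {\em secrecy outside a
bounded range}, where message $k$ is decoded by receiver $k$ and hidden from
receiver $k-2$, and nothing is required of receiver $k-1$. They found the
secrecy capacity region for every number $K$ of receivers, and theirs is the
only proof that we know. Its achievability part builds a superposition code
with binning, splits the messages, and shares rates between adjacent layers.
Strong secrecy is obtained from a multilayer resolvability calculation, and
$2K-2$ component rates are then removed from order $K^2$ inequalities by an
inductive Fourier-Motzkin elimination. Its converse is a recursive
construction in which many residual terms are cancelled, with repeated use
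of Csisz\'ar's sum identity.

In this paper, we prove the full theorem without any of these steps. The
proof has three ingredients. (1) Message $k$ is a hash of the first $k$
auxiliary sequences together. It can then draw on whatever secret entropy
the lower layers have left, so no component rates are introduced and none
have to be eliminated. (2) The hashes are analyzed one at a time, with the
earlier ones treated as side information. Each secrecy bound of the theorem
is then the hypothesis of one application of privacy amplification.
(3) In the converse, the bounds are telescoped across the receivers
{\em before} they are single-letterized. Two elementary entropy inequalities
then handle all the secrecy bounds at once.

The tools are classical. Slepian-Wolf coding by random binning is due to
\cite{SW,Cover}, and privacy amplification with side information is
developed in \cite{BBCM,MW}. We include the few lines that prove both.
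Building a channel code from these two primitives is the method of Renes and
Renner \cite{RR} and of Yassaee, Aref and Gohari \cite{YAG}. The latter is
the closest work in technique: it already obtains superposition coding by
binning nested variables, and it gives a general condition for several bin
indices to be jointly uniform in total variation. In the converse,
conditioning a stronger output on a weaker one goes back to \cite{Wyner}.
Our auxiliary variables mix past and future outputs as in \cite{CK}, and
differ from those of \cite{ZLLPS} only by a shift of one index. For a single
wiretap channel, the sum identity can also be avoided by telescoping over
time \cite{HK}. What we add is the pair of identities in
Lemma~\ref{lem:forms} and their use to reduce the $K$-receiver theorem to
these elementary tools.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:example}
illustrates the idea for four receivers. Section~\ref{sec:main} contains the
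theorem and the two identities. Section~\ref{sec:ext} treats more general
secrecy requirements, and Section~\ref{sec:con} concludes. The two halves of
the proof are in the appendices.

\section{Channel Model}\label{sec:model}

The channel $P_{Y_1\cdots Y_K|X}$, $K\geq 2$, is memoryless, has finite
alphabets, and satisfies
\[
X\to Y_K\to Y_{K-1}\to\cdots\to Y_1 .
\]
We write $W_{l:k}=(W_l,\ldots,W_k)$, and similarly for other indexed
families. Logarithms are to base 2. The variables $U_0$ and $Y_0$ are
constants.

A code of length $n$ and rates $(R_1,\ldots,R_K)$ carries independent
messages $W_1,\ldots,W_K$, where $W_k$ is uniform on a set $\mathcal W_k$ of
size $\lceil 2^{nR_k}\rceil$. It has a stochastic encoder $P_{X^n|W_{1:K}}$
and decoders $g_1,\ldots,g_K$. The rates are {\em achievable} if some
sequence of such codes satisfies, as $n\to\infty$,
\begin{align}
\Pr\{g_k(Y_k^n)\neq W_{1:k}\text{ for some }k\}&\to0,\label{eq:decode}\\
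I(W_{l:K};Y_{m(l)}^n)&\to0,\qquad 1\leq l\leq K,\label{eq:secrecy}
\end{align}
where
\[
m(l)=\max\{l-2,0\}.
\]
Condition \eqref{eq:secrecy} is strong secrecy, and it is vacuous for
$l\leq2$. As usual, the {\em secrecy capacity region} is the closure of the
set of achievable rates.

\section{Motivating Example}\label{sec:example}

This section is only an illustration, and the proofs do not depend on it.
Let $K=4$, and let $U_1,\ldots,U_4$ be auxiliary variables such that $U_j$
determines $U_{j-1}$, and $U_4$ determines $X$. Draw $n$ independent copies.
Publish a hash $F_j$ of $U_j^n$ at a rate just above
$h_j=H(U_j|U_{j-1},Y_j)$, which allows receiver $k$ to recover $U_k^n$. Let
$W_j$ be a further hash of $U_j^n$, at rate $R_j$.

To hide $(W_3,W_4)$ from receiver 1, we may give that receiver $U_1^n$ as
well. Privacy amplification makes a new hash nearly uniform whenever the
total rate of this hash and of those already revealed is below the
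conditional entropy of the hashed source. Applied first to $(W_3,F_3)$ and
then to $(W_4,F_4)$, it requires
\begin{align*}
R_3+h_2+h_3&<H(U_3|U_1,Y_1),\\
R_3+R_4+h_2+h_3+h_4&<H(U_4|U_1,Y_1).
\end{align*}
In the same way, hiding $W_4$ from receiver 2 requires
\[
R_4+h_3+h_4<H(U_4|U_2,Y_2).
\]
By Lemma~\ref{lem:forms} below, these are the three secrecy bounds of the
capacity region. The constraint $R_4\leq I(X;Y_4|U_3)$, which is removed in
\cite{ZLLPS} by rate splitting and sharing, never arises, because $W_4$ is
extracted from all four layers.

\section{Main Results}\label{sec:main}

\subsection{Secrecy Capacity Region}

\begin{theorem}[Zou, Liang, Lai, Poor and Shamai \cite{ZLLPS}]\label{thm:main}
A nonnegative tuple $(R_1,\ldots,R_K)$ lies in the secrecy capacity region
if and only if
\begin{subequations}\label{eq:region}
\begin{align}
R_1&\leq I(U_1;Y_1),\label{eq:a}\\
\sum_{j=2}^kR_j&\leq\sum_{j=2}^kI(U_j;Y_j|U_{j-1}),
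   &&2\leq k\leq K,\label{eq:b}\\
\sum_{j=l}^kR_j&\leq\sum_{j=l-1}^kI(U_j;Y_j|U_{j-1})-I(U_k;Y_{l-2}|U_{l-2}),
   &&3\leq l\leq k\leq K,\label{eq:c}
\end{align}
\end{subequations}
for some finite-valued random variables with $U_K=X$ and
\begin{equation}\label{eq:chain}
U_1\to U_2\to\cdots\to U_K\to Y_K\to\cdots\to Y_1 .
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:ach} for achievability and Appendix~\ref{app:conv} for
the converse.
\end{proof}

For $0\leq m<k\leq K$, define
\begin{equation}\label{eq:G}
G_{m,k}=\sum_{j=m+1}^kI(U_j;Y_j|U_{j-1})-I(U_k;Y_m|U_m).
\end{equation}
The right sides of \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c} are
$G_{0,1}$, $G_{0,k}-G_{0,1}$ and $G_{l-2,k}$. Adding \eqref{eq:a} to
\eqref{eq:b} for the cases $l\leq2$, we see that \eqref{eq:region} implies
\begin{equation}\label{eq:unified}
\sum_{j=l}^kR_j\leq G_{m(l),k},\qquad 1\leq l\leq k\leq K.
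\end{equation}

Call a sequence of random variables {\em nested} if each is a function of
the next. Under \eqref{eq:chain}, replacing every $U_k$ by $U_{1:k}$, or
every $Y_k$ by $Y_{1:k}$, changes none of the mutual informations in
\eqref{eq:G}. So either sequence may be taken to be nested.

\begin{lemma}\label{lem:forms}
Let $U_1,\ldots,U_K,Y_1,\ldots,Y_K$ be any finite-valued random variables.
If the $U_j$ are nested, then
\begin{equation}\label{eq:form1}
G_{m,k}=H(U_k|U_m,Y_m)-\sum_{j=m+1}^kH(U_j|U_{j-1},Y_j).
\end{equation}
If the $Y_j$ are also nested, then
\begin{equation}\label{eq:form2}
G_{m,k}=\sum_{j=m+1}^kH(Y_j|Y_{j-1},U_{j-1})-H(Y_k|Y_m,U_k).
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{eq:form1}, write
$I(U_j;Y_j|U_{j-1})=H(U_j|U_{j-1})-H(U_j|U_{j-1},Y_j)$. The terms
$H(U_j|U_{j-1})$ add up to $H(U_k|U_m)$, and subtracting $I(U_k;Y_m|U_m)$
leaves $H(U_k|U_m,Y_m)$. For \eqref{eq:form2}, write instead
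\[
I(U_j;Y_j|U_{j-1})=H(Y_j|Y_{j-1},U_{j-1})+H(Y_{j-1}|U_{j-1})-H(Y_j|U_j).
\]
The last two terms telescope to $H(Y_m|U_m)-H(Y_k|U_k)$. Subtracting
$I(U_k;Y_m|U_m)=H(Y_m|U_m)-H(Y_m|U_k)$ leaves $-H(Y_k|Y_m,U_k)$.
\end{proof}

\subsection{Achievable Scheme}

\textbf{Hashing.} We first treat the messages as hashes of an i.i.d.\ source,
as in Section~\ref{sec:example}. By \eqref{eq:form1}, the $(l,k)$ bound in
\eqref{eq:unified} says that the messages $W_{l:k}$ and the public hashes
$F_{m(l)+1:k}$ together do not exhaust the entropy of $U_k^n$ given
$(U_{m(l)}^n,Y_{m(l)}^n)$. The bounds with $l\geq3$ give secrecy, and those
with $l=1$ make the messages nearly independent and uniform.

\textbf{Reversal.} We then fix the hash functions and the values of the public
hashes. To send a message tuple, the encoder draws $X^n$ from its conditional
distribution given that tuple. No public communication or common randomness
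remains in the final code.

\section{Extension to More General Cases}\label{sec:ext}

For a bounded range of width $d>2$, \cite{ZLLPS} outlines a scheme that
splits each message into $d$ parts and calls for a more complicated
elimination, but does not state the resulting region. Our proof covers this
case as it stands.

\begin{theorem}\label{thm:general}
In \eqref{eq:secrecy}, let $m(\cdot)$ be any nondecreasing integer function
with $0\leq m(l)<l$. The secrecy capacity region is then the set of
nonnegative tuples that satisfy \eqref{eq:unified} for some finite-valued
random variables with $U_K=X$ and \eqref{eq:chain}.
\end{theorem}
\begin{proof}
Appendix~\ref{app:ach} starts from \eqref{eq:unified} and uses no other
property of $m(\cdot)$. Appendix~\ref{app:conv} derives \eqref{eq:unified}
from \eqref{eq:multi} and \eqref{eq:Gsingle}, which need only $m(l)<l$.
\end{proof}

Width $d$ corresponds to $m(l)=\max\{l-d,0\}$. For $d=1$, degradedness gives
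$G_{l-1,k}\geq\sum_{j=l}^kG_{j-1,j}$. Only the bounds $R_j\leq G_{j-1,j}$
then remain, and we recover the region of \cite{ZLLS}.

\section{Conclusion}\label{sec:con}

We have shown that the capacity theorem for secrecy outside a bounded range
follows from two entropy identities. One reduces achievability to
Slepian-Wolf coding and privacy amplification for a single source. The other
reduces the converse to the fact that conditioning does not increase entropy.
The error probability and the leakage of the codes decay exponentially, while
the converse assumes only that the leakage is $o(n)$. The argument does not
depend on the width of the range.

\appendix
\vspace{0.3in}
\noindent{\Large\bf Appendix}

\section{Achievability Proof of Theorem \ref{thm:main}}\label{app:ach}

A quantity is called {\em negligible} if it is $O(2^{-\alpha n})$ for some
$\alpha>0$. For $B$ with values in a set $\mathcal B$, let
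\[
\Delta(B|Z)=\log|\mathcal B|-H(B|Z)\geq0 .
\]
Extra conditioning cannot decrease $\Delta$, and
$\Delta(B,B'|Z)=\Delta(B|Z)+\Delta(B'|B,Z)$. The next lemma states the two
classical facts that we use.

\begin{lemma}\label{lem:hash}
Let $(A^n,Z^n)$ be i.i.d.\ copies of a finite-valued pair $(A,Z)$, and let
$\gamma>0$. Let $B=\phi(A^n)$, where $\phi$ is an independent, uniformly
random function into a set of size $M$.
\begin{itemize}
\item[(a)] If $\log M\geq n(H(A|Z)+\gamma)$, then $A^n$ can be recovered from
$(B,Z^n,\phi)$ with negligible error probability.
\item[(b)] If $S$ is a fixed function of $A^n$ with at most $L$ values, and
$\log(LM)\leq n(H(A|Z)-\gamma)$, then $\Delta(B|S,Z^n,\phi)$ is negligible.
\end{itemize}
The negligible bounds depend only on $P_{AZ}$ and $\gamma$.
\end{lemma}
\begin{proof}
Let $H=H(A|Z)$. By Hoeffding's inequality, the event
$|\log P(A^n|Z^n)+nH|>n\gamma/3$ has negligible probability.

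(a) List the sequences $a^n$ with $P(a^n|Z^n)\geq2^{-n(H+\gamma/3)}$, and
output one whose hash is $B$, if there is one. Outside the above event, the
list contains $A^n$. It has at most $2^{n(H+\gamma/3)}$ members, so another
member hashes to $B$ with probability at most $2^{-2n\gamma/3}$.

(b) Let $p=P(A^n|S,Z^n)=P(A^n|Z^n)/P(S|Z^n)$. For fixed $(A^n,Z^n)$, the mean
over $\phi$ of
\[
P(B|S,Z^n,\phi)=\sum_{a^n}P(a^n|S,Z^n)\,\mathbf 1\{\phi(a^n)=\phi(A^n)\}
\]
is at most $p+1/M$. By Jensen's inequality,
\[
\Delta(B|S,Z^n,\phi)=\mE\log\big(M\,P(B|S,Z^n,\phi)\big)\leq\mE\log(1+Mp).
\]
The event $P(S|Z^n)<2^{-n\gamma/3}/L$ has probability at most
$2^{-n\gamma/3}$. Outside the two exceptional events, $Mp\leq2^{-n\gamma/3}$.
On them, $\log(1+Mp)\leq\log(1+M)=O(n)$.
\end{proof}

Fix rates and random variables satisfying \eqref{eq:unified} and
\eqref{eq:chain}. Replace each $U_k$ by $U_{1:k}$, so that the $U_k$ are
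nested and $U_K$ determines $X$. Let $h_j=H(U_j|U_{j-1},Y_j)$. Since the
capacity region is closed, we may lower every positive rate by an arbitrarily
small amount. Then \eqref{eq:unified} is strict whenever $R_l>0$. By
\eqref{eq:form1}, there is a $\delta>0$ such that
\begin{equation}\label{eq:slack}
\sum_{j=l}^kR_j+\sum_{j=m(l)+1}^k(h_j+\delta)<H(U_k|U_{m(l)},Y_{m(l)})
\quad\text{whenever }R_l>0\text{ and }k\geq l.
\end{equation}

{\em Random hashing:} Let $(U_K^n,Y_1^n,\ldots,Y_K^n)$ be i.i.d.\ with the
fixed distribution. Independently, choose independent uniformly random
functions $\phi_k:\mathcal U_k^n\to\mathcal W_k\times\mathcal F_k$, where
$|\mathcal F_k|=\lceil2^{n(h_k+\delta)}\rceil$. Set
\[
B_k=(W_k,F_k)=\phi_k(U_k^n),\qquad \Phi=\phi_{1:K},\qquad
\cC=(\Phi,F_{1:K}).
\]
For now the $W_k$ are these hash values, and $\cC$ is known to everyone.

{\em Analysis of error probability:} For $j\leq k$, degradedness gives
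$H(U_j|U_{j-1},Y_k)\leq h_j$. Apply Lemma~\ref{lem:hash}(a) to the hash $F_j$,
with $A=U_j$ and $Z=(U_{j-1},Y_k)$. Receiver $k$ thus recovers
$U_1^n,\ldots,U_k^n$ in turn from $(Y_k^n,\cC)$, and computes $W_{1:k}$. By
the union bound, the probability that any receiver errs is negligible.

{\em Analysis of secrecy:} We claim that
\begin{equation}\label{eq:claim}
\Delta(W_{l:K}|Y_{m(l)}^n,\cC)\ \text{ is negligible for }1\leq l\leq K.
\end{equation}
Suppose first that $R_l>0$, and let $m=m(l)$ and $Z=(U_m,Y_m)$. Take
$k\geq l$, and condition on all $\phi_j$ with $j\neq k$. Then
$S=(F_{m+1:l-1},B_{l:k-1})$ is a fixed function of $U_k^n$. The pair
$(S,B_k)$ ranges over a set of size at most $2^{nr+2K}$, where $r$ is the
left side of \eqref{eq:slack}. Lemma~\ref{lem:hash}(b) with $A=U_k$ therefore
applies for large $n$, and shows that
\[
\Delta(B_k|B_{l:k-1},F_{m+1:l-1},Z^n,\Phi)
\]
is negligible. By the chain rule, the sum of these terms over $k=l,\ldots,K$
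is
\[
\Delta(B_{l:K}|F_{m+1:l-1},Z^n,\Phi)
\ \geq\ \Delta(W_{l:K}|F_{m+1:K},Z^n,\Phi)
\ \geq\ \Delta(W_{l:K}|Y_m^n,\cC).
\]
The first inequality discards the term
$\Delta(F_{l:K}|F_{m+1:l-1},Z^n,\Phi)$. The second holds because
$(Z^n,\Phi)$ determines $Y_m^n$ and $F_{1:m}$. This proves \eqref{eq:claim}
when $R_l>0$.

If $R_l=0$, then $W_l$ is constant. The claim is then trivial for $l=K$. For
$l<K$ it follows from the claim for $l+1$, because $Y_{m(l)}$ is a degraded
version of $Y_{m(l+1)}$. Downward induction on $l$ completes the proof of
\eqref{eq:claim}.

{\em Encoding:} The error probability and the $K$ quantities in
\eqref{eq:claim} are averages over $\cC$ of nonnegative terms. Hence their
sum is negligible given $\cC=c$, for some value $c$. Fix this value, which
also fixes the decoders, and let $P$ be the distribution given $\cC=c$. The
conditioning involves only $\Phi$ and $U_K^n$, so under $P$ the outputs are
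still obtained by sending $X^n$ through the channel. Take $P_{X^n|W_{1:K}}$
as the encoder, defined arbitrarily on message tuples of probability zero.

Let $\bar P$ be the distribution obtained by running this code with uniform
messages. It differs from $P$ only in the marginal of $W_{1:K}$. Under $P$,
the divergence of this marginal from uniform is $\Delta(W_{1:K}|\cC=c)$,
which is negligible by the case $l=1$. By Pinsker's inequality, the total
variation distance $\theta$ between the laws of
$(W_{1:K},Y_1^n,\ldots,Y_K^n)$ under $P$ and $\bar P$ is negligible. So the
error probability under $\bar P$ is negligible.

Finally, under $P$ we have
$I(W_{l:K};Y_{m(l)}^n)\leq\Delta(W_{l:K}|Y_{m(l)}^n,\cC=c)$. This mutual
information is a signed sum of three entropies on sets of size $2^{O(n)}$. By
maximal coupling and Fano's inequality, passing to $\bar P$ changes each of
them by at most $O(n\theta)+h_b(\theta)$, where $h_b$ is the binary entropy
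function. The leakage under $\bar P$ is therefore negligible, and
\eqref{eq:decode} and \eqref{eq:secrecy} hold. \qed

\section{Converse Proof of Theorem \ref{thm:main}}\label{app:conv}

Consider a sequence of codes satisfying \eqref{eq:decode} and
\eqref{eq:secrecy}. Replace each $Y_k$ by $Y_{1:k}$. By degradedness this
leaves the leakage unchanged, and the outputs are now nested. Let
$V_k=W_{1:k}$, with $V_0$ constant, and let $\tilde G_{m,k}$ denote
\eqref{eq:G} with $(V_j,Y_j^n)$ in place of $(U_j,Y_j)$.
Lemma~\ref{lem:forms} applies to $\tilde G_{m,k}$.

{\em Multi-letter bounds:} Fano's inequality gives $H(V_j|Y_j^n)=o(n)$, and so
\begin{equation}\label{eq:fano}
nR_j\leq H(V_j|V_{j-1})\leq I(V_j;Y_j^n|V_{j-1})+o(n).
\end{equation}
For $l\leq k$ and $m=m(l)$, we use in turn secrecy, Fano's inequality for
$V_m$, and \eqref{eq:fano}:
\begin{align}
n\sum_{j=l}^kR_j&\leq H(W_{l:k}|Y_m^n)+o(n)\leq H(V_k|V_m,Y_m^n)+o(n)\nn\\
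&=H(V_k|V_m)-I(V_k;Y_m^n|V_m)+o(n)\leq\tilde G_{m,k}+o(n).\label{eq:multi}
\end{align}

{\em Single-letter bounds:} For $1\leq k\leq K$, let
\[
U_{k,i}=(V_k,\,Y_k^{i-1},\,Y_{k-1,i+1}^n),
\]
where $Y_k^{i-1}=(Y_{k,1},\ldots,Y_{k,i-1})$ and
$Y_{k,i+1}^n=(Y_{k,i+1},\ldots,Y_{k,n})$. Let $Q$ be independent and uniform
on $\{1,\ldots,n\}$, and set $U_k=(Q,U_{k,Q})$, $X=X_Q$ and $Y_k=Y_{k,Q}$.
The $U_k$ are nested, and $U_K\to X\to Y_{1:K}$ because the channel is
memoryless. For $1\leq j\leq K$ and $0\leq m<k\leq K$,
\begin{align}
H(Y_j^n|Y_{j-1}^n,V_{j-1})
 &\leq\sum_{i=1}^nH(Y_{j,i}|Y_{j-1}^n,V_{j-1})
 \leq nH(Y_j|Y_{j-1},U_{j-1}),\label{eq:up}\\
H(Y_k^n|Y_m^n,V_k)
 &=\sum_{i=1}^nH(Y_{k,i}|Y_k^{i-1},Y_m^n,V_k)
 \geq nH(Y_k|Y_m,U_k).\label{eq:low}
\end{align}
Here \eqref{eq:up} holds because $(Y_{j-1}^n,V_{j-1})$ determines
$(Y_{j-1,i},U_{j-1,i})$, with $U_{0,i}$ constant, and \eqref{eq:low} holds
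because $(Y_{m,i},U_{k,i})$ determines $(Y_k^{i-1},Y_m^n,V_k)$. Comparing the
two sides of \eqref{eq:form2} term by term gives
\begin{equation}\label{eq:Gsingle}
\tilde G_{m,k}\leq nG_{m,k}.
\end{equation}
Together with \eqref{eq:multi}, this proves \eqref{eq:unified} up to $o(1)$,
and in particular \eqref{eq:a} and \eqref{eq:c}.

For \eqref{eq:b}, summing \eqref{eq:fano} gives
$n\sum_{j=2}^kR_j\leq\tilde G_{0,k}-\tilde G_{0,1}+o(n)$. By \eqref{eq:form2},
\[
G_{0,k}-G_{0,1}=H(Y_1|U_1)+\sum_{j=2}^kH(Y_j|Y_{j-1},U_{j-1})-H(Y_k|U_k),
\]
and likewise for $\tilde G$. Since $U_{1,i}=(V_1,Y_1^{i-1})$, we have
$H(Y_1^n|V_1)=nH(Y_1|U_1)$. Hence \eqref{eq:up} and \eqref{eq:low} give
$\tilde G_{0,k}-\tilde G_{0,1}\leq n(G_{0,k}-G_{0,1})$, which proves
\eqref{eq:b} up to $o(1)$.

In the form \eqref{eq:form2}, the variable $U_K$ enters these bounds only
through the subtracted term $H(Y_K|Y_m,U_K)$, which is at least
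$H(Y_K|Y_m,X)$. We may therefore replace $U_K$ by $(U_{K-1},X)$. By the
Markov chain, this gives the same bounds as $U_K=X$.

{\em Passage to the limit:} It remains to remove the $o(1)$ terms, which we
do by the usual cardinality reduction. Every bound is a linear combination of
the entropies $H(Y_j|U_t)$. For $k=1,\ldots,K-1$ in turn, and for each value
$u$ of $U_{k-1}$, keep the distribution of the later variables given $U_k$
fixed. The distribution $P_{X|U_{k-1}=u}$ and the at most $K^2$ entropies
$H(Y_j|U_t,U_{k-1}=u)$ with $t\geq k$ are then linear in
$P_{U_k|U_{k-1}=u}$. By Carath\'eodory's theorem, all of them are preserved
by a distribution on at most $|\mathcal X|+K^2$ points of the original
support. This preserves every $H(Y_j|U_t)$, and yields
$|\mathcal U_k|\leq(|\mathcal X|+K^2)^k$ for $k<K$. The distributions on
these fixed alphabets that satisfy \eqref{eq:chain} form a compact set, on
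which the bounds are continuous. Along a convergent subsequence we obtain
\eqref{eq:region} exactly. The same compactness shows that the region
\eqref{eq:region} is closed, so it contains the secrecy capacity region. \qed

\begin{thebibliography}{99}

\bibitem{Wyner} A.~D. Wyner, ``The wire-tap channel,'' {\em Bell Syst. Tech.
J.}, vol.~54, no.~8, 1975.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with
confidential messages,'' {\em IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.

\bibitem{EU} E.~Ekrem and S.~Ulukus, ``Secrecy capacity of a class of
broadcast channels with an eavesdropper,'' {\em EURASIP J. Wireless Commun.
Netw.}, 2009. arXiv:0812.0319.

\bibitem{ZLLS} S.~Zou, Y.~Liang, L.~Lai, and S.~Shamai (Shitz), ``An
information theoretic approach to secret sharing,'' {\em IEEE Trans. Inf.
Theory}, vol.~61, 2015. arXiv:1404.6474.

\bibitem{survey} S.~Zou, Y.~Liang, L.~Lai, H.~V. Poor, and S.~Shamai (Shitz),
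``Broadcast networks with layered decoding and layered secrecy: Theory and
applications,'' {\em Proc. IEEE}, vol.~103, pp.~1841--1856, 2015.

\bibitem{ZLLPS} S.~Zou, Y.~Liang, L.~Lai, H.~V. Poor, and S.~Shamai (Shitz),
``Degraded broadcast channel with secrecy outside a bounded range,''
{\em IEEE Trans. Inf. Theory}, vol.~64, 2018. arXiv:1609.06353.

\bibitem{SW} D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated
information sources,'' {\em IEEE Trans. Inf. Theory}, vol.~19, no.~4, 1973.

\bibitem{Cover} T.~M. Cover, ``A proof of the data compression theorem of
Slepian and Wolf for ergodic sources,'' {\em IEEE Trans. Inf. Theory},
vol.~21, no.~2, 1975.

\bibitem{BBCM} C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, and U.~M. Maurer,
``Generalized privacy amplification,'' {\em IEEE Trans. Inf. Theory},
vol.~41, no.~6, 1995.

\bibitem{MW} U.~Maurer and S.~Wolf, ``Information-theoretic key agreement:
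From weak to strong secrecy for free,'' in {\em EUROCRYPT 2000}, LNCS
vol.~1807, pp.~351--368.

\bibitem{RR} J.~M. Renes and R.~Renner, ``Noisy channel coding via privacy
amplification and information reconciliation,'' {\em IEEE Trans. Inf.
Theory}, vol.~57, 2011. arXiv:1012.4814.

\bibitem{YAG} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof
via output statistics of random binning,'' {\em IEEE Trans. Inf. Theory},
vol.~60, 2014. arXiv:1203.0730.

\bibitem{HK} J.~Hou and G.~Kramer, ``Effective secrecy: Reliability,
confusion and stealth,'' in {\em Proc. IEEE ISIT}, 2014. arXiv:1311.1411.

\end{thebibliography}
\end{document}
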